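\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\Real}{\mathop{\rm Re}}
\newcommand{\Imag}{\mathop{\rm Im}}

\begin{document}

\title{Sharp pinning threshold for the vortex-antivortex crystal\\ of a degenerate quantum gas.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The pinning of a checkerboard of matter wave vortices and antivortices by a square array of optical vortices is studied in the two-dimensional Gross-Pitaevskii equation, with no relation imposed between the lattice depth $s$ and the chemical potential $\mu$. The stationary checkerboard is shown to exist and to be unique everywhere above a band edge. In the Thomas-Fermi regime $\mu\to\infty$, $s=O(\mu)$, its stability threshold is proved to be $s=G^2\mu/\ln\mu+O(\mu/\ln^2\mu)$, where $G=0.8346\ldots$ is Gauss's constant. Above the threshold the infinite crystal is nonlinearly stable for all time. At any fixed fraction of the threshold, zero included, it has an exponentially growing mode. Thus a lattice whose depth is a vanishing fraction of the chemical potential holds the vortices and antivortices apart.
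\end{abstract}

\maketitle

\section{Introduction.}

Optical lattices can fix the positions of quantized vortices in a Bose-Einstein condensate. For vortices of one sign this was analyzed variationally \cite{RD} and observed in a rotating lattice \cite{Tung}. Vortices of opposite signs are harder to hold, because they can annihilate. Simulations show that they may do so even in a lattice, by jumping between pinning sites \cite{AR}.

Okulov \cite{Okulov} proposed to trap an ``antiferromagnetic'' checkerboard of vortices and antivortices on the dark points of an optical vortex array. His wavefunction was computed from a prepared initial state, with the scattering length tuned so that the mean field nearly cancels the dipole potential. When the cancellation is exact the wavefunction is proportional to the light field \cite{HM,BBC,KTF}. For this matched solution, a truncated Fourier calculation by \"Olschl\"ager {\it et al.} \cite{KTF} indicated stability for $s\gtrsim3.1\,\mu$. Here $s$ is the lattice depth and $\mu$ is measured from the potential at the dark points. The matched solutions fill only one line in the $(s,\mu)$ plane.

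On the mathematical side, Jimbo and Morita \cite{JM} stabilized one vortex in a disc by a variable coefficient. Serfaty \cite{Serfaty} showed that stability of Ginzburg-Landau solutions passes to the point-vortex limit, which gives a necessary condition. Kurzke, Marzuola and Spirn \cite{KMS} identified the scaling at which pinning and vortex interaction compete, namely a relative density modulation of the order of the inverse logarithm of the healing length. They derived the motion law of finitely many vortices over finite times. The scaling used below, and the form ``pinning plus interaction'' of the reduced energy, are theirs. To my knowledge, neither the threshold of the infinite checkerboard at this scale nor its stability for all time has been established.

The present article removes the matching condition and proves that the threshold is
\begin{equation}\label{law}
s_c=G^2\frac{\mu}{\ln\mu}+O\Big(\frac{\mu}{\ln^2\mu}\Big),\qquad
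G^2=\frac{\Gamma(1/4)^4}{8\pi^3}=0.6966\ldots
\end{equation}
Section II describes the trap, constructs the state and states the main theorem. Section III estimates its density and phase. Section IV reduces the second variation of the energy to a form in the vortex displacements, and Section V evaluates that form. Section VI proves the threshold, Section VII gives the rotational energy and angular momentum, and Section VIII summarizes.

\section{Configuration of the trap and the vortex-antivortex state.}

Lengths are measured in units of the vortex spacing $p$, and energies in units of $\hbar^2/2mp^2$. In a red-detuned pancake trap the transverse wavefunction obeys
\begin{equation}\label{GP}
i\partial_t\psi=-\Delta\psi-sI\psi+|\psi|^2\psi-\mu\psi ,\qquad s\ge0 .
\end{equation}
The intensity $I\ge0$ is any smooth $\mathbb Z^2$-periodic function with the symmetries of the square and with $I=\pi^2|z|^2+O(|z|^4)$ at the origin, $z=x+iy$. The basic example is $I=|E|^2$ with $E=\sin\pi x+i\sin\pi y$. Up to a rotation and a change of scale, this field consists of the four lowest harmonics of the array in \cite{Okulov}. The matched solution is $\sqrt s\,E$ at $\mu=\pi^2$.

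For complex numbers we write $\phi\cdot\phi'=\Real(\bar\phi\phi')$. Let $\Omega_n$ be the unit square centered at the site $n\in\mathbb Z^2$, and let $\Omega=\Omega_0$. The lines containing the sides of these cells are called walls. Put $d_n=(-1)^{n_1+n_2}$ and
\[
\mathcal E_n(\psi)=\int_{\Omega_n}|\nabla\psi|^2-(sI+\mu)|\psi|^2+\tfrac12|\psi|^4 .
\]
A {\it checkerboard state} is a stationary solution $\Psi=u+iw$ of (\ref{GP}) with three properties. It is even across every wall. The function $u$ is odd in $x$ and even in $y$, while $w$ is even in $x$ and odd in $y$. Both are positive in $K=(0,1/2)^2$.

Let $\mu_0(s)\le\pi^2$ be the lowest eigenvalue of $-\Delta-sI$ in $K$, with the Dirichlet condition on $x=0$ and the Neumann condition on the other sides.

\begin{theorem}\label{T1}
A checkerboard state exists if and only if $\mu>\mu_0(s)$, and it is unique. Its zeros are exactly the sites $n$. They are simple and have charges $d_n$.
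\end{theorem}

{\it Proof.} We use convexity in the densities, as in \cite{BO}. Minimize the energy on $K$ over pairs $u,w\ge0$ with $u=0$ on $x=0$ and $w=0$ on $y=0$. For $\mu>\mu_0$ the minimum is negative. The energy is convex in $(u^2,w^2)$, so we may average these densities with those of the minimizer $(w(y,x),u(y,x))$. This gives a minimizer with $w(x,y)=u(y,x)$, both nonzero.

Reflection produces a smooth solution on the plane. By the maximum principle $u>0$ for $0<x<1$ and $w>0$ for $0<y<1$. Hopf's lemma gives $u_x(0)>0$ and $w_y(0)>0$. This proves the assertion about zeros.

For any checkerboard state put $H=-\Delta-sI-\mu+|\Psi|^2$. Since $H\Psi=0$ and the normal derivative of $\Psi$ vanishes on the walls,
\begin{equation}\label{excess}
\mathcal E_n(\psi)-\mathcal E_n(\Psi)=\langle\phi,H\phi\rangle_{\Omega_n}+\tfrac12\int_{\Omega_n}(|\psi|^2-|\Psi|^2)^2,\qquad \phi=\psi-\Psi .
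\end{equation}
Here the quadratic form of $H$ is taken on $H^1(\Omega_n)$. The functions $u$ and $w$ are ground states of $H$, with eigenvalue zero, among functions on $\Omega$ that are odd in $x$ and odd in $y$, respectively. Hence $\Psi$ minimizes $\mathcal E_0$ among all $\psi$ with $\Real\psi$ odd in $x$ and $\Imag\psi$ odd in $y$. Equality requires $\psi=c_1u+ic_2w$ and $|\psi|=|\Psi|$, and on the axes this gives $c_1^2=c_2^2=1$. Uniqueness follows. Finally $0=\langle u,Hu\rangle>(\mu_0-\mu)\|u\|^2$, so $\mu>\mu_0$ is necessary. $\square$

The distance from the crystal is measured cell by cell:
\[
D(\psi)^2=\sum_n\min_{\vartheta\in\mathbb R}\|\psi-e^{i\vartheta}\Psi\|^2_{H^1(\Omega_n)} .
\]

\begin{theorem}\label{T2}
For each $M>0$ there is $C_M$ such that the following holds for all large $\mu$ and all $0\le s\le M\mu$.

(a) If $s\ge G^2\mu/\ln\mu+C_M\mu/\ln^2\mu$, the crystal is stable. That is, there are $c_*,C_*>0$, depending on $s$ and $\mu$, such that $\psi(0)-\Psi\in H^1(\mathbb R^2)$ and $D(\psi(0))\le c_*$ imply $D(\psi(t))\le C_*D(\psi(0))$ for all $t$. The same holds for periodic data of any even periods, with the sum over one period and the same constants.

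(b) If $s\le G^2\mu/\ln\mu-C_M\mu/\ln^2\mu$, the second variation of the energy is negative on some perturbation of period 2.

(c) Fix $\theta<1$. If $s\le\theta G^2\mu/\ln\mu$ and $\mu\ge\mu_\theta$, the linearization of (\ref{GP}) at $\Psi$ has a spatially periodic solution $e^{\lambda t}\phi(z)$ with $\lambda>0$.
\end{theorem}

\section{Density and phase in the Thomas-Fermi regime.}

Put
\[
\eps=\mu^{-1/2},\quad \Lambda=\ln\frac1\eps,\quad \sigma=\frac s\mu\le M,\quad \kappa=\pi^2\sigma\Lambda,\quad \varrho=\sigma+\eps^{1/3},
\]
and let $r$ be the distance to the nearest site. From now on $\eps$ is small. The constants $c,C$ are independent of $\eps$ and $\sigma$.

We first divide out the vortex-free state $\eta=\sqrt\mu\,h$, following \cite{LM}. It solves $\eps^2\Delta h+(1+\sigma I-h^2)h=0$. The functions $\sqrt{1+\sigma I}\pm C\eps^2$ are a supersolution and a subsolution, so a solution with the symmetries of $I$ lies between them. Each derivative of $h$ satisfies an equation with the operator $-\eps^2\Delta+3h^2-1-\sigma I$, whose potential is at least 1, and with lower derivatives on the right. By induction and the maximum principle, all derivatives are bounded. Therefore
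\begin{equation}\label{a}
a:=h^2=1+\sigma I+\eps^2\Delta h/h=1+\sigma I+O(\eps^2)\quad\hbox{in every }C^k .
\end{equation}
In particular $|\nabla a|\le C\varrho r$ and $a\,\partial_k\partial_l\ln a=2\pi^2\sigma\delta_{kl}+O(\sigma r^2+\eps^2)$.

Write $\Psi=\eta v$. Then
\begin{equation}\label{v}
-\dv(a\nabla v)=a^2\eps^{-2}(1-|v|^2)v ,
\end{equation}
and $|v|\le1$ by the maximum principle. For every $v'$ one has $\mathcal E_0(\eta v')=\mathcal E_0(\eta)+\mu F(v')$, where
\[
F(v')=\int_\Omega a|\nabla v'|^2+\frac{a^2}{2\eps^2}(1-|v'|^2)^2 .
\]

\begin{lemma}\label{L1}
$m^2:=|\nabla v|^2+\eps^{-2}(1-|v|^2)\le C(\eps+r)^{-2}$.
\end{lemma}

{\it Proof.} Elliptic estimates at the scale $\eps$ give $m\le C/\eps$. It remains to bound $rm$.

In the disc of radius $r(z)/2$ about any point $z$, at least one of $\Real v$, $\Imag v$ has no zero. That component solves the linear equation obtained by freezing $|v|$ in (\ref{v}). So Jacobi's identity gives $\int a^2\eps^{-2}(1-|v|^2)\tau^2\le\int a|\nabla\tau|^2$ for $\tau$ supported in the disc. Testing (\ref{v}) with $\tau^2v$ then yields
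\begin{equation}\label{cap}
\int m^2\tau^2\le C\int|\nabla\tau|^2 .
\end{equation}

Suppose that $\max rm\to\infty$ along a sequence, and let $z_k$ be maximum points. Magnify about $z_k$ by the factor $m(z_k)$, and mark rescaled quantities by a tilde, so that $\tilde\eps=\eps m(z_k)$. Then $\tilde m(0)=1$, and $\tilde m\le2$ on discs whose radii tend to infinity. Logarithmic cutoffs in (\ref{cap}) give $\tilde m\to0$ in $L^2_{\rm loc}$. The function $b=\tilde\eps^{-2}(1-|\tilde v|^2)$ is at most 4, so $\tilde v$ is bounded in $C^{1,\alpha}_{\rm loc}$. Hence $\nabla\tilde v\to0$ locally uniformly, and $b(0)\to1$.

If $\tilde\eps$ stays away from zero, $b$ is uniformly Lipschitz, which contradicts $b\to0$ in $L^1_{\rm loc}$. If $\tilde\eps\to0$ along a subsequence, then $|\tilde v|\to1$ and
\[
-\tilde\eps^2\dv(\tilde a\nabla b)+2\tilde a^2|\tilde v|^2b=2\tilde a|\nabla\tilde v|^2 .
\]
Comparison on the unit disc with $4|z|^2+C(\tilde\eps^2+\sup|\nabla\tilde v|^2)$ gives $b(0)\to0$, again a contradiction. $\square$

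Let $U=f(|z|)z/|z|$ be the standard vortex, which solves $-\Delta U=(1-|U|^2)U$. By Mironescu's theorem \cite{Mir}, every entire solution with $1-|U|^2\in L^2$ and degree one at infinity equals $U$ up to a translation and a phase. In $\Omega$ the function $v$ maps each closed quadrant into itself, so it has degree one on circles about the origin. Together with Lemma \ref{L1} this gives
\begin{equation}\label{core}
v(\eps z)\to U(z)\quad\hbox{in }C^1_{\rm loc}\hbox{ as }\eps\to0,\hbox{ uniformly in }\sigma .
\end{equation}
The other cores are mirror images of this one.

Let $\chi_n$ be a radial cutoff about $n$, equal to 1 for $r\le1/8$ and to 0 for $r\ge1/4$. The minimality proved in Theorem \ref{T1}, with the trial function $z/\max(|z|,\eps)$, gives $F(v)\le2\pi\Lambda+C$. On each circle with $C\eps<r<1/8$, the degree and Lemma \ref{L1} give $\oint|\nabla v|^2\ge2\pi(1-C\eps^2/r^2)/r$. Using the square symmetry we conclude that
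\begin{equation}\label{log}
F(v)=2\pi\Lambda+O(1),\qquad \int\chi_n^2\,\partial_kv\cdot\partial_lv=(\pi\Lambda+O(1))\,\delta_{kl}.
\end{equation}

To describe the phase, let $g$ map $\Omega$ conformally onto the unit disc, with $g(0)=0$ and $g'(0)>0$. Put $\kappa_c=g'(0)^2$. The Schwarz-Christoffel formula $z=\kappa_c^{-1/2}\int_0^g(1+t^4)^{-1/2}dt$, evaluated at $g=1$, $z=1/2$, gives
\begin{equation}\label{kc}
\kappa_c=\frac{\Gamma(1/4)^4}{16\pi}=\frac{\pi^2G^2}2 .
\end{equation}
By reflection $g$ extends to an elliptic function with $g'/g=d_n/(z-n)+O(|z-n|^3)$ at the sites. Put $\Theta=\arg g$. The function $e^{i\Theta}$ is even across the walls.

\begin{lemma}\label{L2}
On the annuli $A=\{1/8\le r\le1/4\}$ one has $\|\nabla v-iv\nabla\Theta\|_{L^2}\le C\varrho$ in each cell.
\end{lemma}

{\it Proof.} The current $j=iv\cdot\nabla v$ satisfies $\dv(aj)=0$, so $|\dv j|\le C\varrho$. Since $v$ and $e^{i\Theta}$ always lie in a common closed quadrant, $\omega=\arg(ve^{-i\Theta})$ is single-valued and bounded. Where $|v|\ge1/2$ we have $j=|v|^2(\nabla\Theta+\nabla\omega)$.

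Cut $\omega$ off at $r\sim C\eps$, obtaining $\omega_\eps$, and put $k=j-\nabla\Theta-\nabla\omega_\eps$. Lemma \ref{L1} gives $|k|\le C\eps^2r^{-1}(\eps+r)^{-2}$, so $\|k\|_{3/2}\le C\eps^{1/3}$ on a period. Moreover $\Delta\omega_\eps=\dv j-\dv k$. The Calder\'on-Zygmund inequality on the torus gives $\|\nabla\omega_\eps\|_{3/2}\le C\varrho$. Near $A$ we have $k=O(\eps^2)$, so the Sobolev and Caccioppoli inequalities give $\|\nabla\omega\|_{L^2(A)}\le C\varrho$.

Finally, $1-|v|^2=O(\eps^2)$ and $\Delta|v|^2=O(1)$ near $A$. Integration by parts gives $\|\nabla|v|\|_{L^2(A)}\le C\eps$. $\square$

\section{Pinning and interaction terms of the second variation.}

Work on a fixed torus $\mathbb T=\mathbb R^2/(2N\mathbb Z)^2$. Constants may now depend on $N$. For $\psi=\eta(v+\phi)$ the quadratic part of the energy is $\mu Q(\phi)$, where $Q(\phi)=\int\phi\cdot L\phi$ and
\[
L\phi=-\dv(a\nabla\phi)-a^2\eps^{-2}(1-|v|^2)\phi+2a^2\eps^{-2}(v\cdot\phi)v .
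\]
The associated bilinear form is also denoted by $Q$. The linearized dynamics is $ia\,\partial_t\phi=L\phi$. For real $\beta$,
\begin{equation}\label{phase}
L(iv\beta)=-i[v\dv(a\nabla\beta)+2a\nabla\beta\cdot\nabla v],\qquad
Q(iv\beta,iv\beta')=\int a|v|^2\nabla\beta\cdot\nabla\beta' .
\end{equation}

Let $q=(q_n)$ be displacements of the vortices, regarded as vectors or as complex numbers. Put $|q|^2=\sum|q_n|^2$ and $P_n=d_nq_n$. Let $B_q$ be the function of zero mean on $\mathbb T$ that is harmonic off the sites and differs from $\Imag[P_n/(z-n)]$ by a smooth function near $n$. It is a sum of derivatives of the Green function. Define
\[
X_q=\sum_n\chi_n\,q_n\cdot\nabla v,\quad
w_q=\sum_n\chi_n\,q_n\cdot\nabla\Theta,\quad
\beta_q=B_q-w_q,\quad
\Phi_q=X_q+iv\beta_q .
\]
The function $\beta_q$ is smooth and independent of $\eps$. With $\nabla^\perp=(-\partial_y,\partial_x)$, the interaction form is
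\begin{equation}\label{W}
W(q)=-2\pi\sum_nP_n\cdot\nabla^\perp\beta_q(n).
\end{equation}

Let $\mathcal D_n$ be the disc of radius $R\eps$ about $n$, where $R$ is a large constant fixed below. Every $\zeta\in H^1(\mathbb T)$ can be written uniquely as $\zeta=iv\beta+\xi$, where $\xi$ is a real multiple of $v$ outside these discs and $\beta\in H^1$ is real and harmonic inside them. Put
\[
\|\zeta\|_*^2=\int|\nabla\beta|^2+|\nabla\xi|^2+\eps^{-2}|\xi|^2 .
\]
This seminorm vanishes only on $\mathbb R\,iv$. Let $Z$ be the space of $\zeta$ with $\int_{\mathcal D_n}\zeta\cdot\nabla v=0$ for all $n$. It contains $iv$, because $j$ is odd about each site.

\begin{proposition}\label{P}
Each $\phi\in H^1(\mathbb T)$ is uniquely $\Phi_q+\zeta$ with $\zeta\in Z$, and
\begin{eqnarray}
Q(\zeta)&\ge&c\|\zeta\|_*^2,\label{i}\\
|Q(\Phi_q,\zeta)|&\le&C\varrho\,|q|\,\|\zeta\|_*,\label{ii}\\
\big|Q(\Phi_q)-2\pi\kappa|q|^2-W(q)\big|&\le&C\varrho\,|q|^2 .\label{iii}
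\end{eqnarray}
\end{proposition}

The decomposition exists and is unique by (\ref{core}). Indeed, the matrices $\int_{\mathcal D_n}\partial_kv\cdot\partial_lv$ have positive definite limits, while $\int_{\mathcal D_n}iv\beta_q\cdot\nabla v=O(\eps|q|)$.

{\it Proof of (\ref{i}).} By (\ref{v}), $Q(iv\beta+\xi)=\int e$, where
\[
e=a|iv\nabla\beta+\nabla\xi|^2-2a\nabla\beta\cdot(i\nabla v\cdot\xi)+a^2\eps^{-2}\big[2(v\cdot\xi)^2-(1-|v|^2)|\xi|^2\big].
\]

{\it Step 1: the single vortex.} Let $Q_\infty(\beta,\xi)$ be this integral over $\mathbb R^2$ with $a=\eps=1$ and $v=U$, for $\nabla\beta\in L^2$ and $\xi\in H^1$. We claim that $Q_\infty\ge0$, with equality only if $\zeta=iU\beta+\xi$ lies in the real span of $iU$, $\partial_xU$, $\partial_yU$.

We use the theorem of del Pino, Felmer and Kowalczyk \cite{dPFK}, also stated in \cite{GPS}. Let $H_B$ be the space where $\int|\nabla\phi|^2+(1-f^2)|\phi|^2+(U\cdot\phi)^2<\infty$. On $H_B$ the form $\int|\nabla\phi|^2-(1-f^2)|\phi|^2+2(U\cdot\phi)^2$ is nonnegative, and its kernel is spanned by $\partial_xU$, $\partial_yU$.

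Compactly supported pairs $(\beta,\xi)$ are dense for the norm $\|\nabla\beta\|_2+\|\xi\|_{H^1}$. So $Q_\infty\ge0$, and a null pair gives a solution $\zeta$ of the linearized equation. The average $\zeta_0$ of $e^{-i\vartheta}\zeta(e^{i\vartheta}z)$ over $\vartheta$ is a solution of the form $(A_1(r)+iA_2(r))z/|z|$. The function $A_2$ is a regular solution of the same linear equation as $f$, so $A_2=c_0f$. The term with $A_1$ comes from $\xi$ alone and lies in $H^1$.

If $\beta_0$ is the angular mean of $\beta$, then $\int(\beta-\beta_0)^2/r^2\le\int|\nabla\beta|^2$. Also $|\nabla U|^2\le C(1+r^2)^{-1}$, and $1-f^2$ is comparable to $(1+r^2)^{-1}$. Hence $\zeta-\zeta_0\in H_B$, and so $\zeta-ic_0U\in H_B$. Testing the equation with cutoffs of this function shows that it lies in the kernel of the form. The claim follows.

{\it Step 2: localization.} Outside the discs $\xi$ is parallel to $v$, so $|iv\cdot\nabla\xi|\le|\nabla v||\xi|$ and $(v\cdot\xi)^2=|v|^2|\xi|^2$. By Lemma \ref{L1} we can fix $R$ so large that $e\ge c(|\nabla\beta|^2+|\nabla\xi|^2+\eps^{-2}|\xi|^2)$ there. Inside the discs, for any $0<\nu<1$,
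\[
e\ge\tfrac\nu4|\nabla\xi|^2-C\nu|\nabla\beta|^2-C_\nu\eps^{-2}|\xi|^2 .
\]
Since $\beta$ is harmonic in $\mathcal D_n$, its Dirichlet integral there is at most $C$ times that on the annulus $R\eps<r<2R\eps$. Taking $\nu$ small gives
\begin{equation}\label{gard}
Q(\zeta)\ge c\|\zeta\|_*^2-C\eps^{-2}\sum_n\int_{\mathcal D_n}|\xi|^2 .
\end{equation}

{\it Step 3: compactness.} If (\ref{i}) fails, there are $\eps\to0$ and $\zeta\in Z$ with $\|\zeta\|_*=1$ and $\limsup Q(\zeta)\le0$. Magnify each cell by $1/\eps$, reflect it onto the central one, and subtract from $\beta$ its mean on $\mathcal D_n$. Take weak limits $(\beta_n,\xi_n)$, with $\xi$ converging strongly in $L^2_{\rm loc}$. By (\ref{gard}) some $\xi_n$ is nonzero.

Since $e\ge0$ outside the discs, (\ref{core}) and lower semicontinuity give $\sum_nQ_\infty(\beta_n,\xi_n)\le0$. The orthogonality conditions pass to the limit, so Step 1 gives $iU\beta_n+\xi_n=ic_nU$ with constants $c_n$. For $r>R$ the function $\xi_n$ is parallel to $U$, so $\beta_n=c_n$ there. By harmonicity $\beta_n=c_n$ everywhere. Thus every $\xi_n$ vanishes, a contradiction. $\square$

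{\it Proof of (\ref{ii}).} Take $|q|=1$. Near the site $n$ write $\partial_q=q_n\cdot\nabla$ and $\chi=\chi_n$, and leave the sums over $n$ implicit. Dividing (\ref{v}) by $a$ and differentiating gives
\begin{equation}\label{N}
L\partial_qv=N_q:=a(\nabla\partial_q\ln a)\cdot\nabla v+a(\partial_qa)\eps^{-2}(1-|v|^2)v ,\qquad |N_q|\le\frac{C\varrho}{\eps+r}.
\end{equation}
Therefore
\[
LX_q=\chi N_q-2a\nabla\chi\cdot\nabla\partial_qv-\dv(a\nabla\chi)\,\partial_qv .
\]
The last two terms are supported in $A$. They are bounded in $L^2$ because $\Delta v$ is bounded near $A$. With (\ref{phase}) this gives $\|L\Phi_q\|_2\le C\sqrt\Lambda$, and so $|Q(\Phi_q,\xi)|\le C\eps\sqrt\Lambda\,\|\zeta\|_*$.

It remains to show that for every real $\beta\in H^1(\mathbb T)$
\begin{equation}\label{cross}
|Q(\Phi_q,iv\beta)|\le C\varrho\|\nabla\beta\|_2 .
\end{equation}
Since $L(iv)=0$, we may assume that $\beta$ has zero mean. The term $\chi N_q$ is $O(\varrho)$ in $L^{3/2}$, which suffices by the Sobolev inequality. On $A$ use the identity
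\[
iv\cdot\nabla\partial_qv=\nabla(q_n\cdot j)-i\nabla v\cdot\partial_qv .
\]
By Lemma \ref{L2}, both $i\nabla v\cdot\partial_qv$ and $j-\nabla\Theta$ are $O(\varrho)$ in $L^2(A)$. Integrate by parts once, and replace $a$ by 1 and $j$ by $\nabla\Theta$. Up to $O(\varrho)\|\nabla\beta\|_2$,
\[
Q(X_q,iv\beta)=\int\partial_q\Theta\,(2\nabla\chi\cdot\nabla\beta+\beta\Delta\chi)=-\int_A\beta\,\Delta w_q=-\int\nabla\beta_q\cdot\nabla\beta .
\]
Here we used that $\Theta$ and $B_q=w_q+\beta_q$ are harmonic off the sites. On the other hand $\|a|v|^2-1\|_2\le C\varrho$. So by (\ref{phase}), $Q(iv\beta_q,iv\beta)=\int\nabla\beta_q\cdot\nabla\beta$ with the same error. The two terms cancel, which proves (\ref{cross}). $\square$

{\it Proof of (\ref{iii}).} Again take $|q|=1$. We have
\[
Q(X_q)=\int\chi^2N_q\cdot\partial_qv+\int a|\nabla\chi|^2|\partial_qv|^2 .
\]
By (\ref{a}) and (\ref{log}), the first term of $N_q$ contributes $2\pi^2\sigma\cdot\pi\Lambda+O(\varrho)=2\pi\kappa+O(\varrho)$. After an integration by parts the second term contributes
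\[
\tfrac14\int\partial_q(\chi^2a\,\partial_qa)\,\eps^{-2}(1-|v|^2)^2=O(\varrho).
\]
Now $Q(\Phi_q)=Q(X_q)+2Q(\Phi_q,iv\beta_q)-Q(iv\beta_q)$. By (\ref{cross}) and Lemma \ref{L2},
\[
Q(\Phi_q)=2\pi\kappa+\int|\nabla\chi|^2(\partial_q\Theta)^2-\int|\nabla\beta_q|^2+O(\varrho).
\]
The first integral equals $-\int_Aw_q\Delta w_q=\int w_q\Delta\beta_q$. So the two integrals together give $\int B_q\Delta\beta_q$. As a distribution, $\Delta B_q=2\pi\sum P_n\cdot\nabla^\perp\delta(z-n)$, and hence $\int B_q\Delta\beta_q=W(q)$. $\square$

Since $\varrho$ is bounded, Proposition \ref{P} implies
\begin{equation}\label{lower}
Q(\Phi_q+\zeta)\ge2\pi\kappa|q|^2+W(q)-C\varrho|q|^2+c\|\zeta\|_*^2 .
\end{equation}
The construction respects symmetries. Suppose that a lattice isometry, combined with a constant phase and possibly with complex conjugation, leaves $v$ invariant. Then it preserves $Q$ and $Z$, and it acts on $\Phi_q$ by transforming $q$ as a vector field on the sites. So a symmetric $\phi$ has a symmetric $q$, and a symmetric $q$ gives a symmetric $\Phi_q$.

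\section{Interaction energy of the displaced vortices.}

When $\sum P_n=0$, there is an elliptic function $\mathcal B$ with simple poles of residue $P_n$ at the sites, and $B_q=\Imag\mathcal B$ up to a constant. Put $b_n=\mathcal B-P_n/(z-n)$. Then (\ref{W}) becomes
\begin{equation}\label{Wc}
W(q)=2\pi\sum_n\Real[P_nb_n'(n)] .
\end{equation}
Lattice sums of this type go back to Tkachenko \cite{Tk}. We need three families of displacements.

{\it Mirror displacements.} Let $q$ be obtained from an arbitrary $q_0$ by reflection in the walls. Then $\mathcal B=\sqrt{\kappa_c}\,(q_0/g-\bar q_0g)$. Indeed, this function has residue $q_0$ at the origin, and its imaginary part is invariant under $g\to1/\bar g$, that is, even across the walls. Since $b_0=-\kappa_c\bar q_0z+O(z^3)$, and all sites contribute equally,
\begin{equation}\label{mirror}
W(q)=-2\pi\kappa_c|q|^2 .
\end{equation}

{\it Modulated displacements.} Let $\gamma\in[0,\pi]$ be a multiple of $\pi/N$, and let $p_m=p_*\cos(\gamma m+\vartheta)$ with real $p_*,\vartheta$.

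For $P_n=(-1)^{n_2}p_{n_1}$ we have $\mathcal B=\pi\sum_mp_m/\sinh\pi(z-m)$. For $P_n=i(-1)^{n_1}p_{n_1}$ and $\gamma<\pi$ we have $\mathcal B'=-i\pi^2\sum_m(-1)^mp_m/\sinh^2\pi(z-m)$. The primitive of this function is doubly periodic, because $(-1)^mp_m$ sums to zero over a period.

Use $\pi/\sinh\pi z=z^{-1}-\pi^2z/6+\ldots$ and $\pi^2/\sinh^2\pi z=z^{-2}-\pi^2/3+\ldots$ in (\ref{Wc}). In the two cases we obtain $W=-2\pi t_\pm(\gamma)|q|^2$, with
\[
t_+(\gamma)=\frac{\pi^2}6+2\pi^2\sum_{l\ge1}\frac{\cosh\pi l}{\sinh^2\pi l}\cos\gamma l,\qquad
t_-(\gamma)=\frac{\pi^2}3-2\pi^2\sum_{l\ge1}\frac{(-1)^l}{\sinh^2\pi l}\cos\gamma l .
\]
At $\gamma=0$ both are mirror displacements, so $t_\pm(0)=\kappa_c$. At $\gamma=\pi$ the first is a uniform translation. In that case $\beta_q$ is constant near each site, so $t_+(\pi)=0$. For $0<\gamma<\pi$ it follows that
\begin{equation}\label{gap}
t_-(\gamma)-t_+(\gamma)=2\pi^2\sum_{l\ge1}\frac{\cosh\pi l+(-1)^l}{\sinh^2\pi l}\,(1-\cos\gamma l)>0 .
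\end{equation}

{\it Diagonal displacements.} Let $q_n$ depend only on $n_1+n_2$ and change sign when $n_1+n_2$ increases by 2. Let all $q_n$ be parallel to $1+i$, or all parallel to $1-i$.

Let $\mathcal C$ be the elliptic function with residues $(-1)^{n_1}$. By the mirror case with $q_0=i$, we may take $\mathcal C=z^{-1}+\kappa_cz+\ldots$ The even sites contribute $P_0(1+i)^{-1}\mathcal C(z/(1+i))$ to $\mathcal B$. The residues of this function change sign under point reflection in any odd site. So it is even about that site, and its derivative vanishes there. The same holds with even and odd sites exchanged. Hence $b_n'(n)=\kappa_cP_n/2i$, and
\begin{equation}\label{diag}
W(q)=\pm\pi\kappa_c|q|^2\quad\hbox{for }q_n\parallel1\pm i .
\end{equation}

\section{Stability threshold of the Gross-Pitaevskii equation.}

By (\ref{kc}), the equality $\kappa=\kappa_c$ is the same as $s=G^2\mu/\ln\mu$. Note also that $\varrho=\kappa/(\pi^2\Lambda)+\eps^{1/3}$.

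{\it Proof of Theorem \ref{T2}(a,b).} Take $N=1$. Extend any $\phi\in H^1(\Omega)$ evenly across the walls. Its $q$ is then a mirror displacement, and (\ref{lower}) and (\ref{mirror}) give
\[
Q(\phi)\ge\big[2\pi(\kappa-\kappa_c)-C\kappa/\Lambda-C\eps^{1/3}\big]|q|^2+c\|\zeta\|_*^2 .
\]
Under the hypothesis of (a) the bracket is positive, provided $C_M$ is large. Under the hypothesis of (b), (\ref{iii}) and (\ref{mirror}) give $Q(\Phi_q)<0$, which proves (b).

In case (a) the second variation on a single cell, with no boundary condition, is therefore nonnegative and vanishes only on $\mathbb R\,i\Psi$. By compactness it is coercive on the $H^1$-orthogonal complement of $i\Psi$. Let $\delta_n=\min_\vartheta\|\psi-e^{i\vartheta}\Psi\|_{H^1(\Omega_n)}$. For the minimizing phase, $e^{-i\vartheta}\psi-\Psi$ lies in that complement. Expanding (\ref{excess}), we find $c_1,C_1,\delta_*>0$, the same for all cells, such that
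\begin{equation}\label{cell}
c_1\delta_n^2\le\mathcal E_n(\psi)-\mathcal E_n(\Psi)\le C_1\delta_n^2\qquad\hbox{if }\delta_n\le\delta_* .
\end{equation}

The difference $\phi=\psi-\Psi$ solves a Schr\"odinger equation with a cubic polynomial nonlinearity and smooth bounded coefficients. The standard $H^1$ theory \cite{Kato} gives a local solution that conserves the sum $\mathcal J$ of (\ref{excess}) over $n$. The solution is global by the argument of \cite{BS}. Indeed, with $\mathcal N=|\psi|^2-|\Psi|^2$,
\[
\|\nabla\phi\|_2^2+\tfrac12\|\mathcal N\|_2^2\le\mathcal J+C\|\phi\|_2^2,\qquad
\Big|\frac d{dt}\|\phi\|_2^2\Big|\le C\|\phi\|_2\|\mathcal N\|_2 ,
\]
and Gronwall's lemma applies. As long as $D(\psi(t))\le\delta_*$, summing (\ref{cell}) gives
\[
c_1D(\psi(t))^2\le\mathcal J\le C_1D(\psi(0))^2 .
\]
By continuity this holds for all $t$ if $D(\psi(0))$ is small. For periodic data the sum runs over one period, and the constants in (\ref{cell}) are unchanged. $\square$

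For part (c) we use a classical criterion of the type in \cite{Grillakis}.

\begin{lemma}\label{L3}
Let $Y=Y_+\oplus Y_-$ be a closed space of functions on $\mathbb T$, with $Y_-=iY_+$, and suppose that $Y_\pm$ reduce the operator $\mathcal L=a^{-1}L$. If $Q$ is positive definite on $Y_+$ and takes a negative value on $Y_-$, then $\partial_t\phi=-i\mathcal L\phi$ has a solution $e^{\lambda t}\phi_0$ with $\lambda>0$.
\end{lemma}

{\it Proof.} Use the real inner product with weight $a$, and put $\mathcal L'=-i\mathcal Li$ on $Y_+$. Minimize $\langle h,\mathcal L'h\rangle$ over $h\in Y_+$ with $\langle h,\mathcal L^{-1}h\rangle=1$. The constraint bounds $\|h\|_{H^{-1}}$, and $\|h\|_2^2\le\|h\|_{H^1}\|h\|_{H^{-1}}$. So minimizing sequences are bounded in $H^1$, and the minimum $-\lambda^2<0$ is attained. The minimizer satisfies $\mathcal L'h=-\lambda^2\mathcal L^{-1}h$. Take $\phi_0=ih-\lambda\mathcal L^{-1}h$. $\square$

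{\it Proof of Theorem \ref{T2}(c).} Here $0\le\kappa\le\theta\kappa_c$, so $\varrho\to0$ uniformly. We give two choices of $Y$.

For the first, consider the maps
\[
S\phi(x,y)=\bar\phi(x,-y),\qquad T\phi(x,y)=-\phi(x+1,-y).
\]
They commute and leave $v$ invariant. Let $\gamma\in(0,\pi)$ be a rational multiple of $\pi$, and choose $N$ accordingly. Let $Y$ consist of the functions that are even across all horizontal walls and satisfy $(T+T^{-1})\phi=-2\cos\gamma\,\phi$. Let $Y_\pm$ be its subspaces where $S=\pm1$. Then $Y_-=iY_+$ and $iv\notin Y$.

The displacements of functions in $Y_+$ are $q_n=(-1)^{n_1}p_{n_1}$. Those of functions in $Y_-$ are $q_n=i(-1)^{n_2}p_{n_1}$. These are the two modulated families of Section V. By (\ref{lower}) and (\ref{iii}), Lemma \ref{L3} applies for large $\mu$, uniformly for $\kappa$ in compact subsets of $(t_+(\gamma),t_-(\gamma))$.

These intervals cover $(0,\kappa_c)$. Given $\kappa$ in this range, let $\gamma_0\in(0,\pi)$ be the largest root of $t_+=\kappa$. Then $t_-(\gamma_0)>\kappa$ by (\ref{gap}). So $t_+(\gamma)<\kappa<t_-(\gamma)$ for all $\gamma$ slightly larger than $\gamma_0$.

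For the second choice take $N=2$, and define $Y$ by
\[
\phi(x+1,y-1)=-\phi(x,y),\qquad \phi(x+1,y+1)=\phi(x,y).
\]
Let $Y_\pm$ be the eigenspaces of $\phi\mapsto i\bar\phi(y,x)$, a map that leaves $v$ invariant. Both translations send $v$ to $-v$, so $iv\notin Y$. The displacements in $Y_\pm$ are the diagonal ones parallel to $1\pm i$. By (\ref{diag}), Lemma \ref{L3} applies uniformly for $\kappa$ in compact subsets of $[0,\kappa_c/2)$.

Finitely many of all these intervals cover $[0,\theta\kappa_c]$, so only finitely many tori are needed. This proves (c). $\square$

\section{Rotational energy and angular momentum of the crystal.}

By (\ref{log}), the energy per vortex above the vortex-free state is
\[
\mathcal E_0(\Psi)-\mathcal E_0(\eta)=\pi\mu\ln\mu+O(\mu),\qquad 0\le s\le M\mu .
\]
This justifies the additive logarithmic estimate used in \cite{Okulov}. It also shows that the density in that estimate is the Thomas-Fermi density at the dark points, not the mean density.

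The current $i\Psi\cdot\nabla\Psi$ is odd about each site, so every cell has zero linear momentum. Adjacent cells are mirror images and carry opposite angular momenta. The angular momentum of any two adjacent cells is therefore exactly zero, about any axis normal to the plane and for all $\mu>\mu_0(s)$.

\section{Conclusion.}

The vortex-antivortex wavefunction needs no cancellation between the dipole potential and the mean field. It exists and is unique for every depth, at all chemical potentials above the band edge. At high density it is stabilized at the depth (\ref{law}), which is a vanishing fraction of $\mu$, whereas the matched solution was reported to need about $3\mu$. To leading order the threshold depends only on the curvature of the intensity at the optical vortices.

The proof leaves open a window of relative width $O(1/\ln\mu)$ around the threshold, and it does not treat $s\gg\mu$. The instability in Theorem \ref{T2}(c) is linear instability. As in the computation of \cite{Okulov}, the model is two-dimensional and contains no dissipative optical torque.

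\end{document}
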